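# Certified Validation of Thermal Spin Dynamics against Neutron Scattering with Polylogarithmically Many Circuit Runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Validating a quantum simulation of $N$ spins against inelastic neutron scattering requires $N^2$ dynamical correlators. Local-kick protocols measure one column of this matrix per circuit run, and the validation framework of Buchs *et al.* therefore keeps only the central column. We show that, for any finite-range lattice Hamiltonian at any fixed positive temperature, the entire matrix can be measured with a number of runs polylogarithmic in $N$ and independent of the evolution time. Each run uses one Gibbs state, a monitoring stage of polylogarithmic depth, one forward evolution, and single-spin readout. An exact map to the resolution-broadened intensity gives a simultaneous, finite-sample error band, and hence validation decisions with a proved error probability. Where equal-time fluctuations are bounded, accuracy $\varepsilon$ up to energy transfer $\Omega$ costs $e^{\beta\Omega}/\varepsilon^2$ runs, up to powers of $\beta$ and logarithms. We also prove that about $\min(N,e^{\beta\Omega})/\varepsilon^2$ runs are necessary when the evolution is treated as a black box.

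## I. Introduction

Inelastic neutron scattering (INS) measures the dynamical structure factor (DSF) of a magnet. Quantum simulators reach the same quantity by rotating one spin, evolving, and reading out all spins [2,3]. Buchs *et al.* [1] built a validation framework around this protocol. Three features limit it.

1. The full correlation matrix needs $N$ families of circuits, so only a central site is kicked. This is an approximation, and it does not remove the factor $N$. By Parseval's identity, the single-run variance in momentum space, averaged over $\mathbf q$, is the sum of the $N$ single-site variances.
2. The measured commutator contains no elastic weight, and its conversion to the DSF uses a factor that diverges as $\omega\to0$.
3. Truncation and reconstruction errors are assessed by varying analysis choices, so the final decision has no proved error probability.

Several methods reduce the measurement cost. Gradient estimation [4] and fermionic shadows [5] save polynomial factors, and Ref. [6] addresses the number of time points. At infinite temperature many correlators can be measured at once [7]. The closest work is that of Chen and Gilyén [8]; see also Ref. [9]. They introduced measurements, in discrete and continuous time, that read the jump record of a Gibbs sampler while preserving the Gibbs state on average. This estimates many observables from logarithmically many copies. Each observable is still measured separately, however, and each dynamical correlator then needs its own time evolutions.

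We use such measurements as a replacement for the kick. Many can act at once, because the disturbance caused by each one averages to zero. Their records, correlated with one later readout, give all columns of the matrix together. The measurement idea is from Ref. [8], and the underlying generator is of the type constructed in Refs. [10,11]. Our contributions are this parallel protocol, its error analysis at the INS comparison level, and a lower bound.

**Table I.** Cost of the full correlation matrix at time $t\ge1$, at fixed temperature and accuracy. Logarithms and state preparation are omitted.

| Method | Gibbs states used | Total evolution time |
|---|---|---|
| Kicks, site by site [1,2] | $N$ | $Nt$ |
| Kicks in disjoint light cones | $\min(N,t^d)$ | $t\min(N,t^d)$ |
| Ref. [8], entry by entry | $1$ | $N^2t$ |
| This work | $1$ | $t$ |

Section II defines the pipeline and Sec. III maps its output to the INS intensity. Section IV proves the error band, and Sec. V turns it into a decision rule. Section VI gives the lower bound. Technical derivations are collected in the appendices.

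## II. Observable-generating pipeline

### A. Setting

Consider $N$ spins-$\tfrac12$ on a subset of $\mathbb Z^d$ or on a $d$-dimensional torus, with distances in the maximum norm. Let $H=\sum_Xh_X$, where $X$ runs over sets of diameter at most $r_0$ and $\|h_X\|\le1$. No symmetry or gap is assumed.

We set $\hbar=k_B=1$, $\rho\propto e^{-\beta H}$ with $0<\beta<\infty$, and $b=1+\beta$. Constants $C,c>0$ depend only on $d$ and $r_0$ and may change from line to line.

The native observable is the real, two-sided correlator

$$K_{ij}^{\alpha\gamma}(t)=\operatorname{Tr}\!\left[\rho^{1/2}\sigma_j^\gamma\rho^{1/2}\sigma_i^\alpha(t)\right],\qquad X(t)=e^{iHt}Xe^{-iHt}.\tag{1}$$

It satisfies $K_{ij}^{\alpha\gamma}(-t)=K_{ji}^{\gamma\alpha}(t)$. It is the familiar correlation between the two halves of a thermofield-double state, but our protocol needs no purification.

### B. Gibbs-preserving monitor

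Decompose a Hermitian operator as $X=\sum_\nu X_\nu$ with $[H,X_\nu]=\nu X_\nu$, and define

$$F(X)=\sum_\nu f(\nu)X_\nu,\qquad f(\nu)=\frac1{1+e^{\beta\nu/2}}.$$

Since $f(\nu)+f(-\nu)=1$ and $f(\nu)=e^{-\beta\nu/2}f(-\nu)$,

$$F(X)+F(X)^\dagger=X,\qquad F(X)\rho^{1/2}=\rho^{1/2}F(X)^\dagger.\tag{2}$$

For a site $j$ and an axis $\gamma$, put

$$A=F(\sigma_j^\gamma),\qquad B=F(A^\dagger A),\qquad V_\pm=(1\pm A)/\sqrt2.$$

The *monitor* has two kinds of clicks, $V_+$ and $V_-$, and stores their net count $x$, initially zero. The unnormalized states at monitoring time $s$ obey

$$\partial_s\rho_x=V_+\rho_{x-1}V_+^\dagger+V_-\rho_{x+1}V_-^\dagger-\rho_x-B\rho_x-\rho_xB^\dagger.\tag{3}$$

Because $B+B^\dagger=A^\dagger A$, this is a Lindblad equation for the spins and the counter. The moments $Y_0=\sum_x\rho_x$ and $Y_1=\sum_xx\rho_x$ satisfy

$$\partial_sY_0=\mathcal LY_0,\qquad\partial_sY_1=\mathcal LY_1+\mathcal JY_0,\tag{4}$$

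where $\mathcal LY=AYA^\dagger-BY-YB^\dagger$ and $\mathcal JY=AY+YA^\dagger$.

By Eq. (2), both $A\rho A^\dagger$ and $B\rho+\rho B^\dagger$ equal $\rho^{1/2}A^\dagger A\rho^{1/2}$. The same equation evaluates $\mathcal J\rho$, so

$$\mathcal L\rho=0,\qquad\mathcal J\rho=\rho^{1/2}\sigma_j^\gamma\rho^{1/2}.\tag{5}$$

Thus the monitor has no average effect, while its count is correlated with exactly the perturbation appearing in Eq. (1).

To make it local, we build the monitor from $H_j$, the sum of the terms of $H$ inside the ball of radius $\ell\ge2r_0$ around $j$. Tildes denote these local versions. The identity $\tilde A+\tilde A^\dagger=\sigma_j^\gamma$ remains exact.

**Lemma 1** (Appendix A). *With $g=Cb^3\ge1$ and $\zeta=Cb^3e^{-c\ell/b}$, we have $1+\|\tilde A\|^2\le g$, the maps $\tilde{\mathcal L}$ and $\tilde{\mathcal J}$ have induced trace norm at most $g$, and*

$$\|\tilde{\mathcal L}\rho\|_1\le\zeta,\qquad\|\tilde{\mathcal J}\rho-\rho^{1/2}\sigma_j^\gamma\rho^{1/2}\|_1\le\zeta.$$

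### C. One run

A monitor also perturbs its own signal. We remove this effect by polynomial extrapolation in $s$.

Fix an integer $n\ge1$ and nodes $s_k=[1-\cos(k\pi/n)]/2g$ for $k=0,\dots,n$. Let $c_k$ be the derivative at $s=0$ of the $k$th Lagrange polynomial for these nodes. Then $\sum_kc_kp(s_k)=p'(0)$ for every polynomial $p$ of degree at most $n$. The sign of $c_k$ is $(-1)^{k-1}$. Applying the formula to the Chebyshev polynomial $T_n(1-2gs)$ therefore gives

$$Z:=\sum_k|c_k|=2n^2g.$$

Put $D=(4\ell+1)^d$. A run with evolution time $t\ge0$ proceeds as follows.

1. Prepare $\rho$. Draw axes $\alpha,\gamma$ independently and uniformly, and draw $k$ with probability $|c_k|/Z$.
2. Mark each site independently with probability $1/D$. Call $j$ *active*, and set $\xi_j=1$, if it is marked and no other site within distance $2\ell$ is marked. Otherwise set $\xi_j=0$. This is Matérn's thinning. The probabilities $\pi_j=\mathbb E\xi_j\ge1/(eD)$ are known.
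3. Run the local monitors of all active sites for time $s_k$, obtaining counts $x_j$. Their supports are disjoint.
4. Apply $e^{-iHt}$ and measure every $\sigma_i^\alpha$, obtaining $m_i=\pm1$.

The run returns the outcomes $m_i$ and the weights

$$w_j=Z\operatorname{sgn}(c_k)\,\xi_jx_j/\pi_j.$$

Step 3 does not depend on $t$. Appendix A shows that its circuit depth is polynomial in $b$, $\ell$ and the logarithm of the inverse error.

## III. Forward map to the comparison level

For a unit vector $u\in\mathbb C^N$, let $\sigma_u^\alpha=\sum_iu_i\sigma_i^\alpha$. In an energy eigenbasis with Gibbs weights $p_E$, define

$$S_u^{\alpha\gamma}(\omega)=\sum_{E,E'}p_E\langle E|\sigma_u^\alpha|E'\rangle\langle E'|\sigma_u^{\gamma\dagger}|E\rangle\,\delta(\omega-E'+E).$$

A *pixel* consists of $u$, a real symmetric matrix $P$ with $|P_{\alpha\gamma}|\le1$, and an energy $\omega$. Its intensity at resolution $\eta$ is

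$$I=\sum_{\alpha,\gamma}P_{\alpha\gamma}\int R(\omega-\omega')S_u^{\alpha\gamma}(\omega')\,d\omega',\qquad R(x)=e^{-x^2/2\eta^2}.\tag{6}$$

For $u_i=e^{-i\mathbf q\cdot\mathbf r_i}/\sqrt N$ and $P_{\alpha\gamma}=\delta_{\alpha\gamma}-\hat q_\alpha\hat q_\gamma$, this is the broadened INS intensity, up to known prefactors. If $u$ is supported on one site, it is a local spectrum.

Let $K_u(t)=\sum P_{\alpha\gamma}u_i\bar u_jK_{ij}^{\alpha\gamma}(t)$. Since $\sqrt{p_Ep_{E'}}=p_Ee^{-\beta(E'-E)/2}$,

$$K_u(t)=\int e^{-i\omega't}e^{-\beta\omega'/2}\sum_{\alpha,\gamma}P_{\alpha\gamma}S_u^{\alpha\gamma}(\omega')\,d\omega'.$$

Completing the square gives

$$R(\omega-\omega')e^{\beta\omega'/2}=\Gamma(\omega)R(\omega_\beta-\omega'),\qquad\Gamma(\omega)=e^{\beta\omega/2+\beta^2\eta^2/8},\quad\omega_\beta=\omega+\tfrac12\beta\eta^2.\tag{7}$$

Now $R$ is the characteristic function of a centered Gaussian time with standard deviation $1/\eta$. Also $K_u(-t)=\overline{K_u(t)}$, because $\sum P_{\alpha\gamma}S_u^{\alpha\gamma}$ is real. Hence

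$$I=\Gamma(\omega)\,\mathbb E_t\operatorname{Re}\!\left[e^{i\omega_\beta t}K_u(t)\right],\tag{8}$$

where $t$ is the absolute value of that Gaussian time.

Equation (8) is exact. It involves no time grid or auxiliary window, includes the elastic line, and is regular at $\omega=0$. We draw $t$ afresh in each run and form, for every pixel,

$$Y=9P_{\alpha\gamma}\operatorname{Re}\!\left[e^{i\omega_\beta t}\,m(u)\,\overline{w(u)}\right],\qquad m(u)=\sum_iu_im_i,\quad w(u)=\sum_ju_jw_j.\tag{9}$$

## IV. Uncertainty propagation

### A. Structured distortion

**Proposition 1.** *Fix $\gamma$, and let $\rho_{\rm out}$ be the state after step 3, conditioned on all random choices and counts. For every $j$,*

$$\big\|\mathbb E[w_j\rho_{\rm out}]-\rho^{1/2}\sigma_j^\gamma\rho^{1/2}\big\|_1\le\Delta:=2n^2\left[(N+1)\zeta+\frac1{(n+1)!}\right],$$

*and $\mathbb Ew_j^2\le2eDZ^2$.*

*Proof.* Fix an active set containing $j$ and a duration $s\le1/g$. Quantum channels contract the trace norm, so Lemma 1 gives $\|e^{s\tilde{\mathcal L}_i}\rho-\rho\|_1\le s\zeta$ for each site $i$.

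The other monitors commute with monitor $j$, so we may apply them first and sum over their counts. By telescoping, they change $\rho$ by at most $(N-1)s\zeta$.

By Eq. (4), weighting by $x_j$ then applies the map

$$\mathcal M(s)=\int_0^se^{(s-s')\tilde{\mathcal L}}\tilde{\mathcal J}e^{s'\tilde{\mathcal L}}ds',$$

whose norm is at most $gs\le1$. Write $\varrho=\rho^{1/2}\sigma_j^\gamma\rho^{1/2}$, so that $\|\varrho\|_1\le1$. In $\mathcal M(s)\rho$, replace $e^{s'\tilde{\mathcal L}}\rho$ by $\rho$, and then $\tilde{\mathcal J}\rho$ by $\varrho$. Each replacement costs at most $s\zeta$. The count-weighted state is therefore within $(N+1)\zeta/g$ of

$$\phi(s)=\int_0^se^{s'\tilde{\mathcal L}}\varrho\,ds',$$

which does not depend on the active set.

We have $\phi'(0)=\varrho$ and $\|\phi^{(n+1)}\|_1\le g^n$. Thus $\phi$ is within $1/[g(n+1)!]$ of its degree-$n$ Taylor polynomial. Use $\mathbb E\xi_j/\pi_j=1$ and sum against the $c_k$. This reproduces $\varrho$ and multiplies the errors by at most $Z=2n^2g$.

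Finally, the click rate is at most $\|1+\tilde A^\dagger\tilde A\|\le g$. The number of clicks is thus dominated by a Poisson variable of mean one, so $\mathbb Ex_j^2\le2$ and $\mathbb Ew_j^2\le2Z^2/\pi_j$. ∎

The bound is in trace norm, so it survives any later evolution. For given axes,

$$|\mathbb E[m_iw_j]-K_{ij}^{\alpha\gamma}(t)|\le\Delta\quad\text{for all }i,j,t.\tag{10}$$

### B. Stochastic uncertainty

A momentum-resolved pixel sums $N^2$ correlated terms. Its variance is controlled by one equal-time quantity,

$$\mu(u)=\max_\alpha\big\langle(\sigma_u^{\alpha\dagger}\sigma_u^\alpha)^2\big\rangle^{1/2}\le\|u\|_1^2\le N.$$

**Proposition 2** (Appendix B). *If $N^3\zeta\le1$, then $\mathbb EY^2\le CZ^2D^3[1+\mu(u)]^2$.*

For a local spectrum, $\mu=1$. Suppose more generally that the connected equal-time functions of orders two to four are uniformly absolutely summable. Expanding the fourth moment in cumulants then gives $\mu(u)=O(1+\max_\alpha|\langle\sigma_u^\alpha\rangle|^2)$, uniformly in $N$.

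Summability follows from exponential clustering. This holds above a size-independent temperature in every dimension [13], and at every positive temperature in translation-invariant open chains [14]. At a Bragg point $\mu$ is of order $N$, as is the elastic weight itself.

### C. Simultaneous error band

**Theorem 1.** *Let $0<\varepsilon,\delta<\frac12$, $L=\ln(Nb/\varepsilon)$ and $\Lambda=b^{3d+6}L^{3d+4}$. Run the protocol with $n=\lceil CL\rceil$ and $\ell=\lceil CbL\rceil$.*

*(a) For any fixed $t\ge0$, $O(\Lambda\varepsilon^{-2}\ln(N/\delta))$ runs determine all $9N^2$ numbers $K_{ij}^{\alpha\gamma}(t)$ to within $\varepsilon$, with probability at least $1-\delta$.*

*(b) For any $N_p$ pixels with a common resolution $\eta$, $O(\Lambda\varepsilon^{-2}\ln(N_p/\delta))$ runs give estimates $\hat I$ such that, with probability at least $1-\delta$, every pixel satisfies*

$$|\hat I-I|\le\varepsilon\,[1+\mu(u)]\,\Gamma(\omega).\tag{11}$$

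*Proof.* The choices of $n$ and $\ell$ give $N^3\zeta\le1$, $9N\Delta\le\varepsilon/2$ and $Z^2D^3=O(\Lambda)$.

For (a), use $9m_iw_j$ when the drawn axes are the required ones, and zero otherwise. By Proposition 1, this variable has bias at most $\Delta$ and variance $O(\Lambda)$.

For (b), Eqs. (8)–(10) give $|\mathbb EY-I/\Gamma|\le9\|u\|_1^2\Delta\le\varepsilon/2$. Proposition 2 bounds the variance.

The median-of-means estimator from $M$ independent samples of variance $\varsigma^2$ has error $O(\varsigma\sqrt{\ln(1/\delta_0)/M})$ with probability at least $1-\delta_0$ [15]. Apply it to each quantity and take a union bound. ∎

The run count is independent of $t$ in (a) and of $\eta$ in (b). The same pipeline also recovers the native observable of Ref. [1], $G^{\rm ret}_{\alpha\gamma}(i,j,t)=\operatorname{Im}\langle\sigma_i^\alpha(t)\sigma_j^\gamma\rangle$.

**Corollary 1** (Appendix C). *For any fixed $t$, all correlators $\langle\sigma_i^\alpha(t)\sigma_j^\gamma\rangle$ can be estimated to within $\varepsilon$, with probability at least $1-\delta$, from $(2/\varepsilon)^{2+C\beta}\operatorname{poly}(b,L)\ln(1/\delta)$ runs.*

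## V. Validation logic

Let $I^{\rm mod}$ and $I^{\rm mat}$ be the exact pixel arrays of the $N$-spin model and of the material. Suppose the experiment supplies $I^{\rm exp}$ and an array $e^{\rm exp}$ such that $|I^{\rm exp}-I^{\rm mat}|\le e^{\rm exp}$ entrywise, with probability at least $1-\delta'$. Let $e^{\rm qs}$ be the right side of Eq. (11), evaluated with any valid upper bound on $\mu$.

Choose a norm that is monotone in the absolute values of the entries, such as the root-mean-square error or a fixed noise-weighted version of it. Put

$$\hat z=\|\hat I-I^{\rm exp}\|,\qquad h=\|e^{\rm qs}+e^{\rm exp}\|.$$

For a threshold $\Theta$, report:

- *validated* if $\hat z+h\le\Theta$;
- *not validated* if $\hat z-h>\Theta$;
- *inconclusive* otherwise.

**Corollary 2.** *With probability at least $1-\delta-\delta'$, simultaneously for all such norms and thresholds, every conclusive report correctly states whether $\|I^{\rm mod}-I^{\rm mat}\|\le\Theta$. On the same event, the report is conclusive whenever this distance differs from $\Theta$ by more than $2h$.*

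*Proof.* When both bands hold, the triangle inequality gives $\big|\hat z-\|I^{\rm mod}-I^{\rm mat}\|\big|\le h$. ∎

No Gaussian noise model, linearization, or independence between pixels is used. If each input state is only within trace distance $\delta/M$ of $\rho$, where $M$ is the number of runs, the failure probability grows by at most $\delta$.

## VI. Scope and limits

For $\beta\eta\le1$, Eq. (11) prices absolute accuracy at energy $\Omega$ with a factor $e^{\beta\Omega}$ in the run count. This factor cannot be removed in general.

Consider any protocol consisting of $M$ runs. Each run receives one copy of the Gibbs state, which may even be purified. It may use ancillas and arbitrary operations independent of $H$, interleaved with controlled forward or backward evolution under $H$ of total duration at most $\tau$. Only classical information passes between runs, which may be chosen adaptively.

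Let $H_0=\Omega\sum_j\hat n_j$, with $\hat n_j=(1-\sigma_j^z)/2$ and $0<\Omega\le1$.

**Theorem 2** (Appendix D). *Let $\eta\le\min(\Omega,1/\beta)$ and $\varepsilon\le1/32$. There are $N$ Hamiltonians, each commuting with $H_0$ and within $16\varepsilon\eta$ of it in norm, with the following property. Suppose a protocol estimates all $N$ local $xx$ pixels at $\omega=\Omega+\eta$ to within $\varepsilon$, with probability at least $2/3$, for $H_0$ and for each of these Hamiltonians. Then*

$$M\ge c\,\frac{\min(N,e^{\beta\Omega})}{\varepsilon^2\,\eta^2(\tau+\beta)^2}.\tag{12}$$

Resolving $\eta$ as in Sec. III uses $\tau=O(\eta^{-1}\sqrt{\ln(M/\delta)})$, except with probability $\delta$. The factor $\eta^2(\tau+\beta)^2$ is then logarithmic.

Theorem 1 attains the branch $e^{\beta\Omega}$ of Eq. (12), up to powers of $b$ and logarithms. For $\beta\eta\le1/64$, Appendix D checks that it does so on the hard instances themselves. Site-by-site kicks, supplemented by projective measurements for the anticommutator [16], attain the branch $N$.

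The hard instances contain a weak nonlocal term. Theorem 2 therefore limits methods that treat the evolution as a black box. It does not exclude further gains from locality of the long-time dynamics.

## VII. Outlook

At positive temperature, the center-site approximation is asymptotically unnecessary: the full correlation matrix can be measured at a run count that is only polylogarithmic in $N$. The gain is largest at energies comparable to or below the temperature, where the commutator route is least favorable. At fixed energy transfer it disappears as $T\to0$, as Theorem 2 requires.

The powers of $b$ and $L$ have not been optimized. The protocol is intended for fault-tolerant devices, and we claim no advantage at present system sizes. Gibbs-state preparation is assumed, and extrapolation to infinite size still requires a robustness analysis of the kind described in Ref. [1].

## Data availability

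This work is analytical. No experiments or simulations were performed.

## Appendix A: Locality and circuit cost of the monitor

**Integral representation.** We have $f(\nu)=\frac12-\frac12\tanh(\beta\nu/4)$ and

$$\int_0^\infty\frac{\sin\nu t}{\sinh(2\pi t/\beta)}\,dt=\frac\beta4\tanh\frac{\beta\nu}4.$$

Hence $F(X)(t)=(\mathcal TX)(t)$, where for an operator-valued function $\varphi$

$$(\mathcal T\varphi)(t)=\frac{\varphi(t)}2+\frac i\beta\int_0^\infty\frac{\varphi(t+t')-\varphi(t-t')}{\sinh(2\pi t'/\beta)}\,dt'.\tag{A1}$$

The map $\mathcal T$ commutes with differentiation.

For $0\le\kappa\le\pi/\beta$, put $|\varphi|_\kappa=\sup_te^{-\kappa|t|}\|\varphi(t)\|$. The numerator in Eq. (A1) has norm at most $2t'e^{\kappa|t|+\kappa t'}|\varphi'|_\kappa$. Since

$$\int_0^\infty\frac{ze^{z/2}}{\sinh z}\,dz=2\sum_{k\ge0}(2k+\tfrac12)^{-2}<9,$$

we obtain

$$|\mathcal T\varphi|_\kappa\le\tfrac12|\varphi|_\kappa+\beta|\varphi'|_\kappa.\tag{A2}$$

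**Proof of Lemma 1.** The first two time derivatives of $\sigma_j^\gamma(t)$ have norm at most $C$. Equation (A2) with $\kappa=0$ gives $\|A\|,\|A'\|\le Cb$, and then $\|B\|\le Cb^3$. The same bounds hold for the local versions, evolved with $H_j$. This proves the claims involving $g$.

We use the Lieb–Robinson bound in the following form [12]. If $X$ is supported within distance $2r_0$ of $j$, its evolutions under $H$ and $H_j$ differ in norm by at most $C\|X\|e^{v|t|-c\ell}$, where $v$ depends only on $d$ and $r_0$.

Let $E_0(t)$ be this difference for $X=\sigma_j^\gamma$. The first two nested commutators of $\sigma_j^\gamma$ with $H$ and with $H_j$ coincide. Therefore

$$\|E_0^{(k)}(t)\|\le C\min(1,e^{v|t|-c\ell}),\qquad k=0,1,2.$$

Take $\theta=\min(1,\pi/v\beta)$ and $\kappa=\theta v$, and use $\min(1,y)\le y^\theta$. This gives $|E_0^{(k)}|_\kappa\le Ce^{-c\ell/b}$.

By Eq. (A2), $E_1=A(t)-\tilde A(t)=\mathcal TE_0$ and its derivative have weighted norm at most $Cbe^{-c\ell/b}$. The function

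$$E_2=A^\dagger A-\tilde A^\dagger\tilde A=A^\dagger E_1+E_1^\dagger\tilde A$$

and its derivative then have weighted norm at most $Cb^2e^{-c\ell/b}$. Finally, $B-\tilde B=(\mathcal TE_2)(0)$ has norm at most $Cb^3e^{-c\ell/b}$. Comparing $\tilde{\mathcal L}$ and $\tilde{\mathcal J}$ with $\mathcal L$ and $\mathcal J$, and using Eq. (5), completes the proof. ∎

**Circuit cost.** Restrict the integral in Eq. (A1) to $\beta\delta_1\le t'\le\beta\ln(1/\delta_1)$, and discretize it on $\operatorname{poly}(b/\delta_1)$ points. Up to an error $\delta_1\operatorname{poly}(b,\ln(1/\delta_1))$, the result is a linear combination of conjugations by $e^{iH_jt'}$ with total weight $O(\ln(1/\delta_1))$. The weight has an elementary antiderivative, so its amplitudes can be prepared efficiently. Standard constructions [17] then give block encodings of $\tilde A$ and $\tilde B$ using $\operatorname{poly}(b,\ell,\ln(1/\delta_1))$ gates.

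Equation (3) has Hamiltonian $(\tilde B-\tilde B^\dagger)/2i$ and two jump operators, namely $\tilde V_\pm$ times a counter shift. By the Poisson bound, a counter of range $O(\ln(1/\delta_1))$ overflows with probability at most $\delta_1$.

For a bounded number of jump operators, Ref. [18] simulates such an equation to diamond error $\delta_1$ with $O(\tau_1\operatorname{polylog}(\tau_1/\delta_1))$ queries and gates. Here $\tau_1\ge1$ bounds the duration times the block-encoding normalization of the generator, and is polylogarithmic in $1/\delta_1$. All monitors run in parallel. Taking $\delta_1=\delta/\operatorname{poly}(b,N,M)$ changes the joint law of all runs by at most $\delta$.

## Appendix B: Fourth moments

We prove Proposition 2. Write $\|\cdot\|_4$ for the $L^4$ norm of a random variable, and fix the axes and the time $t$. By Cauchy–Schwarz,

$$\mathbb EY^2\le81\,\|m(u)\|_4^2\,\|w(u)\|_4^2.$$

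**Readout.** For any active set, the state averaged over counts stays within $N\zeta$ of $\rho$ in trace norm throughout monitoring. The subsequent evolution preserves $\rho$. Since $\|\sigma_u^\alpha\|^4\le N^2$, we get $\|m(u)\|_4^4\le\mu^2+1$.

**Record at fixed active set.** Let $a$ be the real or imaginary part of $u$. Put $a_j'=a_j\xi_j/\pi_j$ and $X=\sum_ja_j'x_j$, and define

$$h^4=\big\langle(\sigma_{a'}^\gamma)^4\big\rangle+(eD)^4.$$

Then $\|a'\|_2\le eD\le h$. Since $\|\sigma_{a'}^\gamma\|^4\le(eD)^4N^2$ and $N^3\zeta\le1$, the fourth moment of $\sigma_{a'}^\gamma$ is at most $h^4$ throughout monitoring.

The click rates are $\tilde V_\pm^\dagger\tilde V_\pm=(Q_j\pm\sigma_j^\gamma)/2$, where $Q_j=1+\tilde A^\dagger\tilde A\le g$. Taking expectations in the joint state of spins and counters gives

$$\partial_s\langle X^4\rangle=4\langle X^3\sigma_{a'}^\gamma\rangle+\sum_j\Big[6a_j'^2\langle X^2Q_j\rangle+4a_j'^3\langle X\sigma_j^\gamma\rangle+a_j'^4\langle Q_j\rangle\Big].$$

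Let $y=\sup_{s\le1/g}\|X\|_4$, which is finite by the Poisson bound. The counter $X$ commutes with all spin operators, so Hölder's inequality applies. Integrating over $s\le1/g\le1$ gives

$$y^4\le4y^3h+6y^2h^2+4yh^3+h^4=(y+h)^4-y^4.$$

Therefore $y\le h/(2^{1/4}-1)<6h$.

**Average over active sets.** In the $\sigma^\gamma$ basis, regard the spins as signs $\varsigma_j$ distributed according to $\rho$, independently of $\xi$. Then

$$\sum_ja_j'\varsigma_j=\sum_ja_j\varsigma_j+\sum_ja_j\varsigma_j(\xi_j/\pi_j-1).$$

The first sum has $L^4$ norm at most $\sqrt\mu$.

For the second, color the sites with at most $2^dD$ colors so that sites of equal color are more than $4\ell$ apart. Conditional on the spins, the terms of one color are independent, centered, and bounded by $eD|a_j|$. Their sum has $L^4$ norm at most $3^{1/4}eD\|a_{\rm color}\|_2$. Summing over colors and using Cauchy–Schwarz gives $CD^{3/2}$.

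It follows that $\|w(u)\|_4\le CZ(\sqrt\mu+D^{3/2})$, which proves the proposition. ∎

## Appendix C: Real-time correlators

We prove Corollary 1. Suppress the axes and write $\langle\sigma_i(t)\sigma_j\rangle=\int e^{-i\omega t}S_{ij}(d\omega)$.

A nested commutator of $k$ terms with one spin has support on $O(k)$ sites, so $\|\operatorname{ad}_H^k\sigma_j\|\le k!\,C^k$. Markov's inequality with $k=\lfloor W/eC\rfloor$ gives $S_{jj}(|\omega|>W)\le Ce^{-cW}$. By Cauchy–Schwarz, $|S_{ij}|$ obeys the same bound and has total mass at most one.

Take $\eta=1/b$ and

$$\chi(\omega')=\frac1{\sqrt{2\pi}\,\eta}\int_{-2W}^{2W}R(\omega-\omega')\,d\omega.$$

Then $0\le\chi\le1$, and $1-\chi\le2e^{-W^2/2}$ on $[-W,W]$. With $W=C\ln(2/\varepsilon)$, inserting $\chi$ into the spectral integral changes it by at most $\varepsilon/2$. Equation (7) gives

$$\int e^{-i\omega't}\chi(\omega')S_{ij}(d\omega')=\mathbb E_{t'}\big[\psi(t')K_{ij}(t+t')\big],$$

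where $t'$ is a centered Gaussian of standard deviation $b$ and

$$\psi(t')=\frac1{\sqrt{2\pi}\,\eta}\int_{-2W}^{2W}\Gamma(\omega)e^{i\omega_\beta t'}d\omega,\qquad|\psi|\le CbWe^{\beta W}.$$

Draw $t'$ in each run, and handle negative $t+t'$ by the symmetry below Eq. (1). The proof of Theorem 1(a), with accuracy $c\varepsilon/(bWe^{\beta W})$ and applied to real and imaginary parts, gives the stated count. ∎

## Appendix D: Lower bound

**Instances.** Let $p=1/(1+e^{\beta\Omega})$, $k=\lfloor4pN\rfloor$ and $\lambda=16\varepsilon\eta\le\eta/2$. Let $\Pi_j$ project onto configurations with $\hat n_j=1$ and at most $k$ other excitations. Define

$$H^{(j)}=H_0+\lambda\Pi_j,\qquad\text{and note that}\qquad\sum_j\Pi_j\le k+1.$$

**Separation.** Compare the local pixel of site $j$ at $\omega=\Omega+\eta$ under $H_0$ and $H^{(j)}$. Under $H_0$, Markov's inequality shows that at most $k$ other spins are excited with probability at least $3/4$. In these configurations the absorption line moves from $\Omega$ to $\Omega+\lambda$.

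The Gibbs weights of configurations with $\hat n_j=0$ do not decrease. Since $|R'|\ge0.44/\eta$ on $[\eta/2,\eta]$, the absorption contribution grows by at least

$$\tfrac34(1-p)\,[R(\eta-\lambda)-R(\eta)]\ge0.165\,\lambda/\eta.$$

The emission line lies at least $3\eta$ from $\omega$. It moves by at most $\lambda$, and its weights fall by at most a factor $e^{-\beta\lambda}$. Its contribution therefore decreases by at most

$$p\lambda\,[\beta R(3\eta)+|R'(3\eta)|]\le0.023\,\lambda/\eta.$$

The two pixels thus differ by more than $2\varepsilon$. The laws $\mathbb P_0$ and $\mathbb P_j$ of the protocol's full record must then satisfy $\operatorname{TV}(\mathbb P_0,\mathbb P_j)\ge1/3$.

**One run.** We use the hybrid argument of Ref. [19]. Fix the earlier outcomes and defer all measurements to the end of the run. Let $\Phi_0,\Phi_j$ be the purified Gibbs states, and $\Psi_0,\Psi_j$ the final states.

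Since $\Phi_j\propto e^{-\beta\lambda\Pi_j/2}\Phi_0$, we have $\|\Phi_j-\Phi_0\|\le\beta\lambda\|\Pi_j\Phi_0\|$. Duhamel's formula gives

$$\|\Psi_j-\Psi_0\|\le\lambda\Big[\beta\|\Pi_j\Phi_0\|+\int_0^\tau\|\Pi_j\Psi_0(t)\|\,dt\Big].$$

By Cauchy–Schwarz,

$$\sum_j\|\Psi_j-\Psi_0\|^2\le\lambda^2(\tau+\beta)^2(k+1).$$

Let $h_r^{(j)}$ be one minus the Bhattacharyya coefficient of the two conditional outcome laws in run $r$. Measurement cannot decrease fidelity, so $h_r^{(j)}\le\frac12\|\Psi_j-\Psi_0\|^2$. Hence some $j$ satisfies

$$\mathcal H:=\mathbb E_0\sum_rh_r^{(j)}\le\frac{M\lambda^2(\tau+\beta)^2(k+1)}{2N}.\tag{D1}$$

**Adaptivity.** We derive the needed form of the Hellinger chain rule; compare Ref. [20]. Let $\mathbb P'$ use the conditional laws of $\mathbb P_j$ as long as the accumulated sum of $h_r^{(j)}$, including the current run, is at most $\theta$. Afterward it uses those of $\mathbb P_0$.

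Backward induction, using $(1-x)(1-y)\ge1-x-y$, shows that the Bhattacharyya coefficient of $\mathbb P_0$ and $\mathbb P'$ is at least $1-\theta$. Thus $\operatorname{TV}(\mathbb P_0,\mathbb P')\le\sqrt{2\theta}$.

The laws $\mathbb P'$ and $\mathbb P_j$ agree until the switch. Under $\mathbb P'$, the switch has probability at most $\mathcal H/\theta+\sqrt{2\theta}$. Therefore

$$\tfrac13\le\operatorname{TV}(\mathbb P_0,\mathbb P_j)\le2\sqrt{2\theta}+\mathcal H/\theta.$$

Taking $\theta=1/288$ gives $\mathcal H\ge1/1728$. Combining this with Eq. (D1) and $N/(k+1)\ge\min(N,e^{\beta\Omega})/5$ proves Eq. (12). ∎

**Attainment on these instances.** Prepare the Gibbs state and monitors of the known $H_0$, and evolve with the unknown Hamiltonian. Proposition 1 applies unchanged, and it alone bounds the variance of a local pixel.

The resulting spectrum has the correct transition frequencies. Its positive weights $\sqrt{p_Ep_{E'}}$ are correct to within a factor $e^{\pm\beta\lambda}$. Since a local $xx$ pixel is at most one, the additional error is at most $e^{\beta\lambda}-1\le32\varepsilon\beta\eta$. For $\beta\eta\le1/64$ this is at most $\varepsilon/2$.
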